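# The price of strict nestedness for exact confidence intervals in discrete models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiducial intervals, such as those of Clopper–Pearson and Garwood, have been described as optimal among strictly nested exact confidence intervals. We show that they are not, and that no two-sided strictly nested interval is. For discrete exponential families we then determine the smallest possible average expected length to second order. The fiducial interval exceeds the normal-theory length by $1/n$. If the bounds must respond to the confidence level at least $\rho$ times as fast as the fiducial bounds, the smallest excess is $(1+\rho)/(2n)$. A corresponding sharp bound is obtained under a Lipschitz condition on the $p$-values. Finally, we construct a strictly two-sided test with strictly bimonotone $p$-values, prove that it is essentially unique, and show that it attains the excess $1/(2n)$, which no exact confidence set can beat.

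## 1. Introduction

A non-randomized confidence interval for the parameter $\theta$ of a discrete distribution is called exact if its coverage never falls below $1-\alpha$. Discreteness forces such an interval to overcover for most $\theta$. A long-standing problem is to decide how much of this overcoverage can be removed without making the interval behave badly in other respects.

Write $F_\theta(x)=P_\theta(X\le x)$ and $G_\theta(x)=P_\theta(X\ge x)$. The standard exact interval is the fiducial interval $I^f$, whose bounds $L^f_\alpha(x)$ and $U^f_\alpha(x)$ solve $G_\theta(x)=\alpha/2$ and $F_\theta(x)=\alpha/2$, respectively. Its $p$-value function is
$$\lambda_f(\theta,x)=\min\{2F_\theta(x),\,2G_\theta(x),\,1\}.$$
It is the Clopper–Pearson interval [5] in the binomial model and the Garwood interval [10] in the Poisson model.

Shorter intervals are available. Some are optimized separately for each $\alpha$ [3, 4, 6, 15, 20] and need not be nested. Others, including those of Sterne [16] and Blaker [2], invert a *strictly two-sided* test, with $p$-value
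$$\lambda(\theta,x)=P_\theta\big(T(\theta,X)\ge T(\theta,x)\big).\tag{1}$$
Following examples in [2, 19], Thulin and Zwanzig [18] proved that such $p$-values are discontinuous in $\theta$ and that the intervals are not strictly nested. They also gave a criterion for (1) to be bimonotone in $\theta$, and reported finding no test that meets it. Dümbgen [7] showed that Sterne's test is never bimonotone in the Poisson model.

Thulin and Zwanzig concluded that fiducial intervals are optimal among strictly nested intervals. Their Propositions 9 and 10 prove optimality among *equal-tailed* intervals with monotone bounds, so the wider statement depends on there being no good competitors outside that class. Porter's recent survey [13] of Poisson intervals likewise finds well-behaved $p$-values only for the Garwood interval among the exact two-sided methods it considers.

The purpose of this paper is to solve the optimality problem without assuming equal tails. Consider $n$ observations from a discrete exponential family with mean $\theta$ and standard deviation $\sigma(\theta)$, and let $z=\Phi^{-1}(1-\alpha/2)$. We write the expected length as
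$$\frac{2z\sigma(\theta)}{\sqrt n}+\frac{e}{n}+o\Big(\frac1n\Big),$$
averaged over $\theta$ with an arbitrary smooth, compactly supported weight. The fiducial interval has $e=1$, as Thulin [17] showed in the binomial case. Our main result, Proposition 5, gives the following optimal constants.

| Class of exact procedures | Smallest $e$ |
|---|---|
| All confidence sets | $1/2$ |
| Strictly nested intervals | $1/2$ |
| Bounds move with $\alpha$ at least $\rho$ times as fast as the fiducial bounds, $0<\rho\le1$ | $(1+\rho)/2$ |
| $p$-values change with $\theta$ at most $K$ times as fast as $P_\theta$ does in total variation, $K>K_\alpha$ | $1/2+\exp(-z^2/2)/K$ |

The threshold $K_\alpha<2$ is explicit, and below it no finite $e$ is possible. The fiducial test satisfies the last condition with $K=2$. At the 95% level, another test with $K=2$ therefore achieves $e=0.573$.

Section 2 shows, without asymptotics, that the fiducial interval and all other two-sided strictly nested intervals can be improved. Section 3 constructs the bimonotone strictly two-sided test sought in [18]. Section 4 states the sharp length bounds, and Section 5 discusses the results. Expansions and longer proofs are collected in two appendices.

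## 2. Strictly nested intervals can always be shortened

### 2.1. Setting

Let $\Theta$ be an open interval and let $\mathcal X$ consist of at least two consecutive integers. Write $[a:b]=\{a,\dots,b\}$. A condition such as $x\ne\max\mathcal X$ is void if the maximum does not exist. We assume the following throughout.

- **A1.** $P_\theta(X=x)>0$ for all $\theta\in\Theta$ and $x\in\mathcal X$.
- **A2.** $F_\theta(x)$ is strictly decreasing in $\theta$ for $x\neq\max\mathcal X$.
- **A3.** $P_\theta(X=x)$ is continuous in $\theta$.
- **A4.** For $x\ne\max\mathcal X$, $F_\theta(x)$ tends to 1 at $\inf\Theta$ and to 0 at $\sup\Theta$.

By Scheffé's lemma, $P_\theta(B)$ is then continuous for every $B\subseteq\mathcal X$. Section 3 also uses:

- **A5.** If $a\le b$ and $a-1,b+1\in\mathcal X$, then $P_\theta([a:b])$ increases strictly up to a point $r(a,b)\in\Theta$ and decreases strictly after it.

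These are the conditions of [18], with differentiability weakened to continuity and with A5 stated in the form in which it is used there.

**Proposition 1.** *Let $P_\theta(X=x)\propto h(x)e^{\xi x}$, with $h>0$ on $\mathcal X$, be a regular exponential family, and let $\theta$ be a continuous, strictly increasing function of $\xi$. Then A1–A5 hold, and*
$$\theta\ge r(a,b)\iff E_\theta(X\mid a\le X\le b)\le E_\theta X.\tag{2}$$

The proof is in Appendix B. For strictly log-concave $h$, A5 also follows from [7, Theorem 1(c)].

A *confidence interval* $I$ is a family of non-empty sets $I_\alpha(x)=[L_\alpha(x),U_\alpha(x)]\cap\Theta$, $0<\alpha<1$, with bounds in $[\inf\Theta,\sup\Theta]$. It is *exact* if $P_\theta(\theta\in I_\alpha(X))\ge1-\alpha$ for all $\theta$ and $\alpha$. An interval $I'\neq I$ *improves on* $I$ if $I'_\alpha(x)\subseteq I_\alpha(x)$ for all $\alpha$ and $x$.

**Definition 1.** An interval is *nested* if $I_\beta(x)\subseteq I_\alpha(x)$ whenever $\alpha<\beta$, and *strictly nested* if the inclusion is always proper. A nested interval is

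1. *continuously nested* if $L_\alpha(\min\mathcal X)=\inf\Theta$, $U_\alpha(\max\mathcal X)=\sup\Theta$, and all other bounds are continuous, strictly monotone, $\Theta$-valued functions of $\alpha$;
2. *$\rho$-nested*, for $0<\rho\le1$, if $L_\alpha(x)-\rho L^f_\alpha(x)$ is finite and non-decreasing in $\alpha$ for $x\ne\min\mathcal X$, and $U_\alpha(x)-\rho U^f_\alpha(x)$ is finite and non-increasing in $\alpha$ for $x\ne\max\mathcal X$.

Each of these two properties implies strict nestedness. The second quantifies it: lowering the confidence level must gain, at each bound, at least the fraction $\rho$ of what the fiducial interval gains.

The $p$-value function of a nested interval is $\lambda(\theta,x)=\sup\{\alpha:\theta\in I_\alpha(x)\}$, with $\sup\varnothing=0$. Conversely, the interval of a test is the closed convex hull in $\Theta$ of $\{\theta:\lambda(\theta,x)>\alpha\}$.

A function is *bimonotone* if it is first non-decreasing and then non-increasing. It is *strictly bimonotone* if it is strictly increasing, then constant, then strictly decreasing, where pieces may be absent. By A1, the bounds of an exact nested interval tend to the endpoints of $\Theta$ as $\alpha\to0$. Hence an exact, continuously nested interval has continuous, strictly bimonotone $p$-values.

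### 2.2. Improving on the fiducial interval

Let $m_x$ solve $G_\theta(x)=1/2$, with $m_{\min\mathcal X}=\inf\Theta$ and $m_{\max\mathcal X+1}=\sup\Theta$. Blaker's $p$-value $\lambda_B$ is (1) with $T=1/\min(F_\theta(x),G_\theta(x))$. Both $\lambda_B$ and $\lambda_f$ equal 1 on $[m_x,m_{x+1}]$. For $\theta<m_x$,
$$\lambda_B(\theta,x)=G_\theta(x)+\max\{F_\theta(y):F_\theta(y)\le G_\theta(x)\}\le 2G_\theta(x)=\lambda_f(\theta,x),\tag{3}$$
where $\max\varnothing=0$. A symmetric formula holds for $\theta>m_{x+1}$.

As in Fay [9], let $\bar\lambda(\cdot,x)$ be the smallest bimonotone majorant of $\lambda_B(\cdot,x)$. For $\theta<m_x$ it equals $\sup_{\eta\le\theta}\lambda_B(\eta,x)$. For $0<\delta<1$, let $I^\delta$ be the interval of
$$\lambda^\delta=(1-\delta)\bar\lambda+\delta\lambda_f,$$
and define $I^{\rho,\delta}$ by
$$L^{\rho,\delta}=(1-\rho)L^\delta+\rho L^f,\qquad U^{\rho,\delta}=(1-\rho)U^\delta+\rho U^f.$$
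Averaging the $p$-values removes the jumps of the bounds, and averaging the bounds removes the jumps of the $p$-values.

**Proposition 2.**

(a) *For $0<\rho,\delta<1$, the interval $I^{\rho,\delta}$ is exact, continuously nested and $\rho$-nested, and its bounds are non-decreasing in $x$. It is contained in $I^f$. For each $x$ the inclusion is proper for all but countably many $\alpha$, and for all but finitely many if $\mathcal X$ is finite.*

(b) *No exact 1-nested interval improves on $I^f$.*

*Proof.* By symmetry we consider only lower bounds.

(a) We have $\lambda_B\le\lambda^\delta\le\lambda_f$. Thus $I^\delta\subseteq I^{\rho,\delta}\subseteq I^f$, and all three are exact because (1) is a valid $p$-value.

Let $x\ne\min\mathcal X$. The function $\lambda^\delta(\cdot,x)$ is strictly increasing below $m_x$, so its generalized inverse $L^\delta_\alpha(x)$ is continuous and non-decreasing in $\alpha$. Since $L^f_\alpha(x)$ is continuous and strictly increasing, both nestedness properties follow. By (3), $\lambda^\delta(\theta,x+1)\le\lambda^\delta(\theta,x)$ for $\theta<m_x$, which gives monotonicity in $x$.

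Put $\theta_0=L^f_\alpha(x)$ and suppose that $F_{\theta_0}(y)\ne G_{\theta_0}(x)$ for all $y<x$. By A2, this excludes at most one $\alpha$ for each $y$. By (3), $\lambda_B(\cdot,x)$ is continuous at $\theta_0$ and smaller than $\alpha$ there. To the left of any neighbourhood of $\theta_0$, the inequality $\lambda_B\le\lambda_f$ bounds it away from $\alpha$. Hence $\lambda^\delta<\alpha$ near $\theta_0$, and $L^\delta_\alpha(x)>\theta_0$.

(b) Let $I\subseteq I^f$ be exact and 1-nested. If $m_x<\theta<m_{x+1}$ and $\alpha$ is close to 1, then $x$ is the only point whose fiducial interval contains $\theta$. Exactness forces $\theta\in I_\alpha(x)$, and so $L_\alpha(x)\le m_x$ for all $\alpha$. For $x\neq\min\mathcal X$, the difference $L_\alpha(x)-L_\alpha^f(x)$ is non-negative and non-decreasing. It tends to 0 as $\alpha\to1$, because $L^f_\alpha(x)\to m_x$. It therefore vanishes. ∎

### 2.3. There is no optimal strictly nested interval

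Call a nested interval *two-sided* if, for some $\alpha$, each compact subset of $\Theta$ meets $I_\alpha(x)$ for only finitely many $x$. This is automatic for finite $\mathcal X$. In the Poisson model it serves to exclude one-sided upper bounds.

**Proposition 3.**

(a) *Every exact, two-sided, strictly nested interval is improved on by another such interval.*

(b) *Let $I$ be exact and continuously nested, and suppose that two of the sets $I_{\alpha_0}(x)$ are disjoint. Then some exact, continuously nested interval improves on $I$ and differs from it only for $\alpha<\alpha_0$.*

No test statistic is involved here. Thus the failure of strict nestedness, which [18, Proposition 3] establishes for tests of the form (1), holds for every exact two-sided nested interval that cannot be improved. Part (b) shows that the phenomenon is not confined to $\alpha$ near 1. The proof is in Appendix B.

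## 3. A strictly two-sided test with bimonotone $p$-values

Assume A1–A5. For a finite interval $[a:b]\ne\mathcal X$, put $r(a,b)=\inf\Theta$ if $a=\min\mathcal X$, and $r(a,b)=\sup\Theta$ if $b=\max\mathcal X$. By A2, it remains true that $P_\theta([a:b])$ increases strictly before $r(a,b)$ and decreases strictly after it.

A *centre* is a non-decreasing map $\theta\mapsto x_\theta$ of $\Theta$ onto $\mathcal X$, for instance a median. A statistic $T$ *has centre* $x_\theta$ if $x_\theta$ always minimizes $T(\theta,\cdot)$ and, for all but countably many $\theta$, $T(\theta,\cdot)$ is strictly decreasing on $\{x\le x_\theta\}$ and strictly increasing on $\{x\ge x_\theta\}$.

**Definition 2.** Given a centre, put $A_1(\theta)=\{x_\theta\}$. If $A_j(\theta)=[a:b]\ne\mathcal X$, put
$$A_{j+1}(\theta)=\begin{cases}[a:b+1],&\theta\ge r(a,b),\\ [a-1:b],&\theta<r(a,b).\end{cases}$$
The *balanced test* is (1) with $T(\theta,x)=\min\{j:x\in A_j(\theta)\}$.

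By (2), in an exponential family each step pushes the conditional mean of the acceptance region towards the null mean. This is a non-randomized analogue of the side condition for unbiased tests [11, Section 4.2].

**Proposition 4.** *Under A1–A5, fix any centre.*

(a) *The balanced test is well defined, and $\lambda(\cdot,x)$ is strictly bimonotone for every $x$. The sets $\{\theta:\lambda(\theta,x)>\alpha\}$ are intervals, with bounds that are continuous in $\alpha$ and non-decreasing in $x$.*

(b) *Any test of the form (1) with this centre and with bimonotone $p$-value functions agrees with the balanced test for all but countably many $\theta$.*

*Proof.* (a) Suppose that the left endpoint stays at some $a\neq\min\mathcal X$ forever. Then $\theta\ge r(a,b)$ for all large $b$, so $P_\eta([a:b])\le P_\theta([a:b])$ for $\eta>\theta$. Letting $b\to\infty$ contradicts A2. The right endpoint is treated in the same way. Hence every point is eventually added.

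For $\theta<\theta'$, the right endpoint of $A_j(\theta)$ is at most that of $A_j(\theta')$. This follows by induction on $j$. A strict inequality cannot be reversed in one step. If the two sets coincide, a step to the right at $\theta$ implies one at $\theta'$.

Now let $\theta<\theta'$ and $x_{\theta'}<x$. Let $[a:x-1]$ and $[a':x-1]$ be the sets to which $x$ is added at $\theta$ and at $\theta'$. The point $x$ is added no later at $\theta'$ than at $\theta$, so $a'\ge a$. Also $\theta\ge r(a,x-1)$. Therefore
$$\lambda(\theta',x)=1-P_{\theta'}([a':x-1])\ge1-P_{\theta'}([a:x-1])>1-P_\theta([a:x-1])=\lambda(\theta,x).$$
Similarly, $\lambda(\cdot,x)$ decreases strictly where $x_\theta>x$, and it equals 1 where $x_\theta=x$. The bounds are continuous because they are generalized inverses of strictly monotone functions. They are monotone in $x$ because $\lambda(\theta,\cdot)$ decreases away from $x_\theta$.

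(b) Let $\lambda$ belong to such a test. Then $\lambda(\cdot,x)$ is non-decreasing on $\{x_\theta<x\}$ and non-increasing on $\{x_\theta>x\}$. For each $[a:b]\neq\mathcal X$, consider the $\theta$ with $x_\theta\in[a:b]$ that satisfy one of
$$\theta<r(a,b)\ \text{ and }\ \lambda(\theta,b+1)=1-P_\theta([a:b]),$$
$$\theta\ge r(a,b)\ \text{ and }\ \lambda(\theta,a-1)=1-P_\theta([a:b]).$$
Each condition holds for at most one $\theta$, since $1-P_\theta([a:b])$ is strictly monotone in the direction opposite to $\lambda$. Discard these countably many values, together with the exceptional values for $T$.

For a remaining $\theta$, suppose inductively that $T$ is smaller on $A_j(\theta)=[a:b]$ than anywhere else. Its minimum outside $[a:b]$ can be attained only at $a-1$ or $b+1$, and a minimizer has $p$-value $1-P_\theta([a:b])$. Since neither displayed condition holds, the only minimizer is the point added in Definition 2. ∎

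The balanced statistic satisfies conditions B1 and B3 of [18]. The asymmetry condition B2 there concerns the scale on which $T$ is recorded, which does not affect (1). The $p$-values still have jumps, as they must by [18, Proposition 3].

The test is easy to compute. For the Poisson model, $r(a,b)$ is the geometric mean of $a,\dots,b$, as noted in [18]. For the $\mathrm{Bin}(n,\theta)$ model, the odds of $r(a,b)$ is the geometric mean of $k/(n-k)$, $a\le k\le b$. Sterne's Poisson test uses the geometric mean of $a,\dots,b+1$ instead, and by (b) this one extra factor destroys bimonotonicity.

As an example, take $x=2$ in the Poisson model, with $x_\theta$ the integer nearest to $\theta$. The 95% balanced interval is $[0.355,6.885]$. Garwood's is $[0.242,7.225]$ and Sterne's is $[0.355,7.295]$.

## 4. Sharp bounds for the expected length

### 4.1. Excess length and stability

Let $X$ be the sum of $n$ independent observations from a family as in Proposition 1. Let $\theta$ be the mean and $\sigma(\theta)$ the standard deviation of one observation. Fix $\alpha$, put $z=\Phi^{-1}(1-\alpha/2)$, and write $\varphi=\Phi'$.

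Let $w$ be any continuously differentiable probability density supported in the interior of a compact interval $J\subset\Theta$. The *excess* of $I$ is
$$e_n(I)=n\int w(\theta)\Big(E_\theta|I_\alpha(X)\cap J|-\frac{2z\sigma(\theta)}{\sqrt n}\Big)\,d\theta .$$
Some averaging is necessary, since the expected length at a single $\theta$ can be reduced at the expense of other values [14]. The restriction to $J$ avoids growth conditions at the ends of $\Theta$. The lower bounds below hold a fortiori without it. For bounded $\Theta$, as in the binomial model, it can be dropped altogether, because the intervals attaining the bounds lie in $J$ except with exponentially small probability.

The central objection in [18] is that nearly indistinguishable models can receive very different $p$-values. To quantify this, let
$$V(\theta,\eta)=\Big|\int_\theta^\eta\tfrac12\sum_x|\partial_uP_u(X=x)|\,du\Big|$$
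be the length, in total variation, of the path from $P_\theta$ to $P_\eta$.

**Definition 3.** A nested interval is *$K$-stable* if $|\lambda(\theta,x)-\lambda(\eta,x)|\le K\,V(\theta,\eta)$ for all $\theta$, $\eta$ and $x$.

This condition does not depend on the parametrization. Since $|P_\theta(B)-P_\eta(B)|\le V(\theta,\eta)$ for every $B$, the fiducial interval is 2-stable. Using McShane's envelope formula [12], let $I^{[K]}$ be the interval of
$$\lambda^{[K]}(\theta,x)=\sup_\eta\{\lambda^\delta(\eta,x)-K\,V(\theta,\eta)\},\qquad\delta=1/n .$$

### 4.2. Optimality results

**Proposition 5.** *Let $K_\alpha=(1-\alpha)/(z\varphi(0))$. As $n\to\infty$:*

(a) *$e_n(I^f)\to1$.*

(b) *The infimum of $e_n$ over all non-randomized Borel confidence sets with coverage at least $1-\alpha$ tends to $1/2$. The balanced interval, with $x_\theta$ the integer nearest to $n\theta$, attains this limit.*

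(c) *For $0<\rho\le1$, the infimum over exact $\rho$-nested intervals tends to*
$$\frac{1+\rho}{2}.$$
*The interval $I^{\rho,1/n}$ attains this limit. If $0<\rho_n\to0$, the strictly nested intervals $I^{\rho_n,1/n}$ attain the limit $1/2$.*

(d) *For $K>K_\alpha$, the infimum over exact $K$-stable intervals tends to*
$$\frac12+\frac{\exp(-z^2/2)}{K}.$$
*The interval $I^{[K]}$ attains this limit. It has strictly bimonotone $p$-values, and it is contained in $I^f$ if $K\ge2$. For $0<K<K_\alpha$, the infimum tends to infinity.*

The limits do not depend on the family or on $w$, and none of the constructions is tuned to $w$ or to the chosen $\alpha$. For $\alpha=0.05$ we have $K_\alpha\approx1.215$.

The proof is in Appendix B. Its idea is as follows. An acceptance region needs about $D=2z\sqrt n\,\sigma(\theta)$ points, and rounding $D$ up costs half a point on average. The rounded number of points is still needed at a slightly larger $\alpha$, determined by the fractional part of $D$. Between the two levels, the conditions in (c) and (d) force both bounds to move, and this movement gives the second term.

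## 5. Conclusion

Strict nestedness, continuity and bimonotonicity do not single out the fiducial interval. It contains an exact interval with all three properties, and asymptotically half of its excess length can be removed, but no more. The optimality claimed in [18] does hold in a narrower sense. Among $\rho$-nested intervals, the fiducial interval is unimprovable, and optimal to second order, exactly when $\rho=1$.

The shorter intervals give up separate control of the two one-sided error rates, so the fiducial interval remains the right choice when that control is required. When jumps in the $p$-value are acceptable, the balanced test gives nested intervals without gaps at no second-order cost.

In Proposition 5(d), our lower bound also holds at the single value $K=K_\alpha$, but we have not determined whether it is attained there.

## Appendix A: Expansions

We use the setting of Section 4. The symbols $O$ and $o$ are uniform for $\theta$ in compact subsets of $\Theta$. The letters $c,C$ denote positive constants, and $\langle\cdot\rangle$ denotes the fractional part. Put
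$$s=s(\theta)=\sqrt n\,\sigma(\theta),\qquad t(y)=(y-n\theta)/s,\qquad D=D(\theta)=2zs .$$

### A.1. Probabilities

Let $\kappa(\theta)$ be the skewness of one observation. The lattice Edgeworth expansions ([8]; [1, Sections 22–23]) state that, uniformly in $x$,
$$P_\theta(X=x)=\frac{\varphi(t)}{s}\Big(1+\frac{\kappa(t^3-3t)}{6\sqrt n}\Big)+O(n^{-3/2}),\qquad t=t(x),\tag{4}$$
$$F_\theta(x)=\Phi(t)-\frac{\kappa(t^2-1)\varphi(t)}{6\sqrt n}+O(n^{-1}),\qquad t=t(x+\tfrac12).\tag{5}$$
They are uniform in $\theta$ because, on compact sets, the moments are bounded, $\sigma$ is bounded away from 0, and the modulus of the characteristic function is bounded away from 1 on $\varepsilon\le|u|\le\pi$. We also use that $P_\theta(|X/n-\theta|>\varepsilon)$ is exponentially small.

Call $[a:b]$ *central* if $a=n\theta-zs+O(1)$ and $b=n\theta+zs+O(1)$. The skewness term in (5) is even in $t$, so a central set satisfies
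$$P_\theta([a:b])=1-\alpha+\frac{\varphi(z)}{s}\,(b-a+1-D)+O(n^{-1}).\tag{6}$$

For bounded $v$ and $t(x)$, replacing $\theta$ by $\theta+v/n$ changes $t(x)$ by $-v/s+O(1/n)$. Hence (5) gives
$$G_{\theta+v/n}(x)-G_\theta(x)=v\,\varphi(t(x))/s+O(n^{-1}).\tag{7}$$

Finally, $\partial_\theta P_\theta(X=x)=(x-n\theta)P_\theta(X=x)/\sigma^2$ and $E_\theta|t(X)|\to2\varphi(0)$. Thus, for bounded $u$,
$$V(\theta,\theta+us/n)=(\varphi(0)+o(1))\,|u|.\tag{8}$$

### A.2. Weights

Put $w_n(x)=n\int w(\theta)P_\theta(X=x)\,d\theta$ and $w_n(A)=\sum_{x\in A}w_n(x)$. Let $A(\theta)=\{x:\theta\in I_\alpha(x)\}$. Interchanging sums and integrals, as in Crow [6] and Pratt [14], gives
$$e_n(I)=\int_J\{w_n(A(\theta))-w(\theta)D(\theta)\}\,d\theta.\tag{9}$$

**Lemma 1.** *Uniformly in $x$, $w_n(x)=w(x/n)+o(n^{-1/2})$. For central sets, $w_n([a:b])=w(\theta)(b-a+1)+o(1)$.*

*Proof.* If $\mu=x/n\notin J$, then $w(\mu)=0$ and $w_n(x)$ is exponentially small. If $\mu\in J$, then $P_\theta(X=x)=P_\mu(X=x)e^{-nH(\mu,\theta)}$, where $H$ is the Kullback–Leibler divergence. On $J^2$ we have $H\ge c(\theta-\mu)^2$ and
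$$H(\mu,\theta)=\frac{(\theta-\mu)^2}{2\sigma^2(\mu)}+H_3(\mu)(\theta-\mu)^3+O((\theta-\mu)^4).$$
By (4), $P_\mu(X=x)=(2\pi n)^{-1/2}\sigma(\mu)^{-1}(1+O(1/n))$. Substitute $\theta=\mu+u/\sqrt n$ in $w_n(x)$ and expand. The terms of order $n^{-1/2}$ are odd in $u$ and integrate to zero. The remainder is $o(n^{-1/2})$ by the uniform continuity of $w'$.

For the second claim, expand $w$ about $\theta$ and use $\sum_{x=a}^b(x/n-\theta)=O(n^{-1/2})$. ∎

### A.3. Equidistribution

**Lemma 2.** *Let $g\ge0$ be continuous on $J$, let $\psi\in C^1(J)$, and let $f$ be Riemann integrable on $[0,1]$. Put $q_n=g\cdot f(\langle D+\psi\rangle)$. Then both $\int_Jq_n$ and $n^{-1}\sum_{x/n\in J}q_n(x/n)$ tend to $\int_Jg\int_0^1f$.*

*Proof.* By Weyl's criterion, it suffices to take $f(u)=e^{2\pi iku}$ with integer $k\ne0$. The phase changes by $O(n^{-1/2})$ between grid points, so the sum and the integral differ by $o(1)$.

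The function $\sigma$ is analytic. It is not constant, since only normal families have constant variance function. So $\sigma'$ has finitely many zeros in $J$. Away from them, take $\sigma$ as the variable of integration and apply the Riemann–Lebesgue lemma. ∎

## Appendix B: Proofs

### B.1. Proof of Proposition 1

A1 and A3 are clear, and A2 follows from the strictly monotone likelihood ratio.

For A4, if $\xi\to\infty$, then $P(X=x+1)/P(X\le x)\to\infty$. If $\xi$ increases to a finite endpoint, regularity makes the normalizing constant diverge, while $\sum_{k\le x}h(k)e^{\xi k}$ stays bounded. The other endpoint is symmetric.

For A5, let $A=[a:b]$. The first two $\xi$-derivatives of $\log P(A)$ are $E(X\mid A)-EX$ and $\operatorname{Var}(X\mid A)-\operatorname{Var}X$. The function $q(x)=(x-a)(x-b)$ is non-positive on $A$ and positive elsewhere, so $E(q(X)\mid A)<Eq(X)$. When the two means agree, this says that the second derivative is negative. Every critical point is therefore a strict local maximum, and there can be at most one. There is one by A4. This proves A5 and (2). ∎

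### B.2. Proof of Proposition 3

We first describe a way to shorten an exact nested interval. Let $x\in\mathcal X$, $0<\gamma<\beta\le1$ and $\ell=\sup_{\alpha<\beta}L_\alpha(x)$. Suppose that $L_\gamma(x),\ell\in\Theta$, that $L_\alpha(x)<\ell$ for all $\alpha<\beta$, and that
$$P_\theta(S_\theta)\ge1-\gamma\quad\text{for }L_\gamma(x)\le\theta<\ell,\qquad S_\theta=\{k:\theta\in I_\alpha(k)\text{ for all }\alpha<\beta\}.\tag{10}$$
For $\gamma<\alpha<\beta$, replace $L_\alpha(x)$ by
$$L_\alpha(x)+(\alpha-\gamma)(\ell-L_\alpha(x)).$$
This affects the coverage only of the $\theta$ in (10). For these, $x\notin S_\theta$, so the coverage remains at least $1-\gamma>1-\alpha$. The new bound is non-decreasing, increases strictly wherever the old one does, and is continuous if the old one is. We thus obtain an improvement with the same nestedness properties. It remains to verify the hypotheses.

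(a) Take $\beta=1$. The sets $\{k:\theta\in I_\alpha(k)\}$ are non-empty, decrease in $\alpha$, and are eventually finite. Hence $S_\theta\ne\varnothing$.

Fix $\theta_*$ and $x\in S_{\theta_*}$. By strict nestedness, one bound of $I_\alpha(x)$ is non-constant on every $(\gamma,1)$. By symmetry, assume that it is the lower bound. Then $L_\alpha(x)<\ell\le\theta_*$ for all $\alpha$, and $[L_{\gamma_0}(x),\theta_*]$ is a compact subset of $\Theta$ for some $\gamma_0$. For $\theta$ in this set, the $S_\theta$ lie in one finite set, so $P_\theta(S_\theta)\ge c>0$ by A1 and A3. Take $\gamma=\max(\gamma_0,1-c)$.

(b) Suppose $U_{\alpha_0}(y)<L_{\alpha_0}(x)$. The inequality is reversed for small $\alpha$, so $U_\beta(y)=L_\beta(x)=\ell$ for some $\beta<\alpha_0$.

The set $S=\{k:\lambda(\ell,k)>\beta\}$ has $P_\ell(S)\ge1-\beta$ by exactness, and it does not contain $y$. Choose a finite $S'\subseteq S\cup\{y\}$ with $P_\ell(S')>1-\beta$. Since the bounds are strictly monotone, $I_\beta(k)$ contains a left neighbourhood of $\ell$ for each $k\in S'$. By continuity, (10) holds when $\gamma$ is close enough to $\beta$. ∎

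### B.3. An auxiliary lemma

The following is a Neyman–Pearson bound with a remainder term. Put $A^0=\{x:|t(x)|\le z\}$ and $Q(\Delta)=\min(\Delta^2/\sqrt n,\Delta)$.

**Lemma 3.** *Let $\theta\in J$, $0\le d\le1$ and $P_\theta(A)\ge1-\alpha-d\varphi(z)/s$. Let $\Delta_0$ be the number of points of $A\triangle A^0$ with $|t(x)|\le z+2$. Fix $\varepsilon>0$. For large $n$, uniformly in $\theta$, $d$ and $A$:*

(i) *$w_n(A)\ge w(\theta)D-C$.*

(ii) *If $w(\theta)\ge\varepsilon$, then $w_n(A)\ge w(\theta)\{D-d+cQ(\Delta_0)\}-o(1)$.*

(iii) *If $w(\theta)\ge\varepsilon$ and $d\le\langle D\rangle-\varepsilon$, then $w_n(A)\ge w(\theta)(\lfloor D\rfloor+1)-o(1)$.*

*Proof.* Put $W=\sqrt n\,w(\theta)$. If $W$ is below a large constant $W_0$, then $w(\theta)D=O(1)$ and (i) is trivial. So assume $W\ge W_0$, and put
$$\tau=W^{1/3}\ge z+2,\qquad B=A\cap\{|t|\le\tau\},\qquad\Delta=\#(B\triangle A^0)\ge\Delta_0,\qquad Q=Q(\Delta).$$

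Let $g(x)=1-sP_\theta(X=x)/\varphi(z)$. Applying (6) to $A^0$ gives
$$\#B=D+\frac{s}{\varphi(z)}\{P_\theta(B)-1+\alpha\}+\sum_{B\setminus A^0}g-\sum_{A^0\setminus B}g+O(n^{-1/2}).$$
By (4), $g=1-\varphi(t)/\varphi(z)+O(n^{-1/2})$. So each of the $\Delta$ signed terms is at least $c\min(1,||t|-z|)-C/\sqrt n$. At most $4j+2$ integers satisfy $||t|-z|\le j/s$. The signed terms therefore sum to at least $cQ-C(\Delta+1)/\sqrt n$, and hence, with new constants, to at least $cQ-C/\sqrt n$.

The sixth moment of $t(X)$ is bounded, so $P_\theta(A\setminus B)\le C\tau^{-6}$. Thus
$$\#B\ge D-d+cQ-C\sqrt n\,W^{-2}-C/\sqrt n.\tag{11}$$

By Lemma 1, $|w_n(x)-w(\theta)|\le C\tau/\sqrt n$ when $|t|\le\tau$, and $w_n(A^0)=w(\theta)\#A^0+o(1)$. Hence
$$w_n(A)\ge w(\theta)\,\#B-C\tau\Delta/\sqrt n-o(1).\tag{12}$$
Moreover,
$$C\tau\Delta/\sqrt n\le\tfrac c2w(\theta)Q+C'W^{-1/3}.$$
For $\Delta\le\sqrt n$ this is the arithmetic–geometric mean inequality. For $\Delta>\sqrt n$ it holds because $W_0$ is large. Combining the last three displays,
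$$w_n(A)\ge w(\theta)\big(D-d+\tfrac c2Q\big)-CW^{-1/3}-o(1).\tag{13}$$
This proves (i) and (ii), and also (iii) when $Q\ge4/c$.

In the remaining case of (iii), $\Delta=O(n^{1/4})$ and $\tau=O(n^{1/6})$, so the error in (12) is $o(1)$. By (11), the integer $\#B$ is at least $\lfloor D\rfloor+\varepsilon-o(1)$, and hence at least $\lfloor D\rfloor+1$. ∎

### B.4. Proof of Proposition 5: lower bounds

*Step 1: the cost of rounding.* Fix a small $\varepsilon>0$, and put
$$d(\theta)=(\langle D\rangle-\varepsilon)_+,\qquad\beta(\theta)=\alpha+d(\theta)\varphi(z)/s .$$
Let $A'(\theta)$ be any measurable family with $P_\theta(A'(\theta))\ge1-\beta(\theta)$. Consider the negative part of
$$w_n(A'(\theta))-w(\theta)D-w(\theta)(1-\langle D\rangle)\mathbf 1\{\langle D\rangle\ge\varepsilon\}.$$
It is bounded, by Lemma 3(i). It vanishes where $w(\theta)=0$, and it tends to zero at every other $\theta$ by Lemma 3(ii) and (iii). Dominated convergence and Lemma 2 give
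$$\liminf_n\int_J\{w_n(A'(\theta))-w(\theta)D\}\,d\theta\ge(1-\varepsilon)^2/2.\tag{14}$$
Taking $A'=A$ and letting $\varepsilon\to0$ proves the lower bound in (b).

*Step 2: locating the bounds.* For (c) and (d), it suffices to consider a subsequence of exact intervals along which $e_n$ is bounded above. Apply Lemma 3(i) and (ii) to $A(\theta)$ with $d=0$. By (9), $\int_{\{w\ge\varepsilon\}}Q(\Delta_0)\,d\theta=O(1)$. Since $\Delta_0\le Q(\Delta_0)+n^{1/4}Q(\Delta_0)^{1/2}$, we obtain
$$\int_{\{w\ge\varepsilon\}}\Delta_0\,d\theta=O(n^{1/4}).$$

Let $w(x/n)\ge2\varepsilon$, and consider the window $|\theta-x/n|\le(z+1)\sigma(x/n)/\sqrt n$. For large $n$, we have $w(\theta)\ge\varepsilon$ and $|t(x)|\le z+2$ throughout this window. Within it, $\{\theta:x\in A^0\}$ differs by length $O(1/n)$ from the interval with endpoints $x/n\pm z\sigma(x/n)/\sqrt n$.

By Fubini's theorem and Markov's inequality, for all but $O(n^{7/8})$ of these $x$, the symmetric difference of that interval and $I_\alpha(x)$ has length $O(n^{-5/8})$ within the window. Call such $x$ *good*. As $I_\alpha(x)$ is an interval, a good $x$ satisfies
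$$L_\alpha(x),\,U_\alpha(x)=\frac xn\mp\frac{z\sigma(x/n)}{\sqrt n}+O(n^{-5/8}).\tag{15}$$

*Step 3: the cost of moving the bounds.* In case (d), put $\rho=2\varphi(z)/(K\varphi(0))$. In both cases take
$$A'(\theta)=\{x:\theta\in I_{\beta(\theta)}(x)\}\subseteq A(\theta).$$
This family satisfies (14), by exactness at level $\beta(\theta)$. Put
$$u_\mp(x)=\big\langle D(x/n)\mp2z^2(\sigma\sigma')(x/n)\big\rangle,\qquad f_\varepsilon(u)=(u-3\varepsilon)\mathbf 1\{3\varepsilon\le u\le1-\varepsilon\}.$$

Let $x$ be good, and let $\theta=L_\alpha(x)+v/n$ with $0\le v<\rho f_\varepsilon(u_-)/2$. By (15), $\langle D(\theta)\rangle=u_-+o(1)$, so $d(\theta)\ge u_--2\varepsilon$ for large $n$. We claim that $x\in A(\theta)\setminus A'(\theta)$. Membership in $A(\theta)$ is clear from (15).

In case (c), equations (5) and (7) give $L^f_{\beta(\theta)}(x)-L^f_\alpha(x)=(d(\theta)/2+o(1))/n$. By $\rho$-nestedness,
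$$L_{\beta(\theta)}(x)\ge L_\alpha(x)+\rho\,(d(\theta)/2-o(1))/n>\theta .$$
In case (d), continuity gives $\lambda(L_\alpha(x),x)\le\alpha$. By (8),
$$\lambda(\theta,x)\le\alpha+K(\varphi(0)+o(1))\,v/s<\beta(\theta).$$
This proves the claim. The same argument applies at the upper bound, with $u_+$. Therefore
$$\int_Jw_n(A(\theta)\setminus A'(\theta))\,d\theta\ge\frac{\rho}{2n}\sum_{x/n\in J}(w(x/n)-2\varepsilon)_+\{f_\varepsilon(u_-(x))+f_\varepsilon(u_+(x))\}-o(1).$$
By Lemma 2, the right side tends to $\frac\rho2(1-4\varepsilon)^2\int(w-2\varepsilon)_+$. Adding (14) and letting $\varepsilon\to0$ gives $\liminf e_n\ge(1+\rho)/2$. This is the required bound in both cases.

*Step 4: small $K$.* Suppose $K<K_\alpha$ and $e_n$ is bounded above along a subsequence. By (8) and (15), a good $x$ has
$$\sup_\theta\lambda(\theta,x)\le\alpha+K\varphi(0)z+o(1)<1 .$$
Then $I_\gamma(x)$ is empty for $\gamma$ near 1, a contradiction. Hence the infimum in (d) tends to infinity. ∎

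### B.5. Proof of Proposition 5: attainment

*The fiducial interval.* Let $x/n$ lie in a compact subset of $\Theta$. By monotonicity and (5), both bounds are within $O(n^{-1/2})$ of $x/n$. Inverting (5) gives
$$x-\tfrac12-nL^f_\alpha=z\,s(L^f_\alpha)+R+O(n^{-1/2}),\qquad x+\tfrac12-nU^f_\alpha=-z\,s(U^f_\alpha)+R+O(n^{-1/2}),$$
where $R=(\sigma\kappa)(x/n)(z^2-1)/6$. Adding these shows that $L^f_\alpha+U^f_\alpha-2x/n=O(1/n)$. Subtracting them then yields
$$n\,|I^f_\alpha(x)|=D(x/n)+1+O(n^{-1/2}).$$
For $\theta$ in the support of $w$, the event that $X/n$ lies in a small fixed neighbourhood of $\theta$ has an exponentially small complement. On this event $I^f_\alpha(X)\subseteq J$ for large $n$, and the expectation of $D(X/n)$ over it is $D(\theta)+O(n^{-1/2})$ by Taylor expansion. This proves (a).

*A criterion.* Suppose that, for almost every $\theta\in J$,
$$A(\theta)\subseteq[a:b],\qquad[a:b]\text{ is central},\qquad b-a\le D+o(1),\tag{16}$$
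with uniform error terms. For any $\varepsilon>0$ and large $n$, we then have $b-a+1\le\lfloor D\rfloor+1$ when $\langle D\rangle\le1-\varepsilon$, and $b-a+1\le D+2$ always. By (9) and Lemmas 1 and 2, $\limsup e_n\le1/2$.

*The balanced interval.* Except at countably many $\theta$, $A(\theta)=[a:b]$ is the first $A_j(\theta)$ with probability at least $1-\alpha$. Put $M=\sum_{x=a}^b(x-n\theta)P_\theta(X=x)$. By (2), each step of the construction adds a positive term to this sum if it is non-positive, and a negative term otherwise. By induction,
$$|M|\le\max_{a\le x\le b}|x-n\theta|\,P_\theta(X=x).\tag{17}$$
The right side is $O(\sqrt s)$, since $(x-n\theta)^2P_\theta(X=x)\le s^2$ and $P_\theta(X=x)=O(1/s)$. The central limit theorem and uniform integrability now give
$$\varphi(t(a))-\varphi(t(b))=o(1),\qquad\Phi(t(b))-\Phi(t(a))=1-\alpha+o(1).$$
Hence $(t(a),t(b))\to(-z,z)$. Then (17) gives $M=O(1)$, and by (4) and (5) both errors in the last display are $O(1/s)$. The two left sides, as functions of $(t(a),t(b))$, have a non-singular Jacobian at $(-z,z)$. So $[a:b]$ is central.

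Removing the point added last leaves probability below $1-\alpha$, so $b-a\le D+o(1)$ by (6). Thus (16) holds, which completes (b).

*The intervals $I^\delta$ and $I^{\rho,\delta}$, with $\delta=1/n$.* By (5), the fiducial acceptance region is central. It has probability $1-\alpha+O(1/s)$, and each of its points has probability at least $c/s$. The region $A(\theta)$ of $I^\delta$ is a subset of it with probability at least $1-\alpha$. So $[a:b]$ is central, where $a=\min A(\theta)$ and $b=\max A(\theta)$.

Suppose that $b-a\ge D+\varepsilon$. By symmetry, assume $G_\theta(b)\le F_\theta(a)$. For $\eta<\theta$ we have $G_\eta(b)<F_\eta(a)$, so (3) gives
$$\lambda_B(\eta,b)\le1-P_\eta([a:b-1]).$$
By (5) and (7), there is a constant $C_1$ such that $\lambda_B(\eta,b)\le2G_\eta(b)\le\alpha-1/s$ for all $\eta\le\theta-C_1/n$. For $\theta-C_1/n<\eta<\theta$, the last display and (6) give
$$\lambda_B(\eta,b)\le\alpha-\varepsilon\varphi(z)/s+O(1/n).$$
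Since $\lambda^\delta\le\bar\lambda+1/n$, it follows for large $n$ that $\lambda^\delta(\eta,b)<\alpha$ for every $\eta<\theta$. Thus $\theta=L^\delta_\alpha(b)$, which holds for only countably many $\theta$.

So (16) holds and $e_n(I^\delta)\to1/2$. As $I^f_\alpha(X)\subseteq J$ except with exponentially small probability,
$$e_n(I^{\rho,\delta})=(1-\rho)e_n(I^\delta)+\rho\,e_n(I^f)+o(1)$$
uniformly in $\rho$. This completes (c).

*The interval $I^{[K]}$.* The function $\lambda^{[K]}$ is $K$-Lipschitz with respect to $V$, and $\lambda^\delta\le\lambda^{[K]}\le1$. For $\theta<\theta''<\theta'\le m_x$, splitting the supremum at $\theta''$ gives
$$\lambda^{[K]}(\theta,x)\le\max\{\lambda^\delta(\theta'',x),\ \lambda^{[K]}(\theta',x)-K\,V(\theta,\theta'')\}<\lambda^{[K]}(\theta',x).$$
The other side is symmetric. So $\lambda^{[K]}$ is strictly bimonotone and is the $p$-value function of $I^{[K]}$, which is therefore exact and $K$-stable. If $K\ge2$, then $\lambda^{[K]}\le\lambda_f$, because $\lambda^\delta\le\lambda_f$ and $\lambda_f$ is 2-Lipschitz.

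Now let $K>K_\alpha$ and $x/n\in J$. Put $L=L^\delta_\alpha(x)$, $s=s(L)$ and $v_0=n(L-L^f_\alpha(x))$. By (3), $\lambda^\delta\ge\lambda_f-\max_kP_\theta(X=k)$. Together with (4) and (7), this gives
$$v_0=O(1),\qquad\lambda_f(L,x)=\alpha+2v_0\varphi(z)/s+O(1/n).$$

We claim that
$$\lambda_f(\eta,x)-\lambda_f(L,x)\le K\,V(L,\eta)+O(1/n)\qquad\text{for all }\eta\ge L.\tag{18}$$
Write $\eta=L+us/n$. For $0\le u\le z$, summing (7) over steps of length at most $1/n$ bounds the left side by
$$2\{\Phi(u-z)-\Phi(-z)\}+o(1)\,u+O(1/n).$$
The first term is convex on $[0,z]$, so it is at most $(1-\alpha)u/z=K_\alpha\varphi(0)u$. Now (8) gives (18). For $u>z$, the left side of (18) is at most $1-\alpha=K_\alpha\varphi(0)z$, which is below $K\,V(L,L+zs/n)$ for large $n$. This proves the claim.

For $\theta<L$, the additivity of $V$ and (18) imply
$$\lambda^{[K]}(\theta,x)\le\max\{\alpha,\ \alpha+2v_0\varphi(z)/s-K\,V(\theta,L)+O(1/n)\}.$$
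By (8), the lower bound of $I^{[K]}_\alpha(x)$ is at least $L-(\rho v_0+o(1))/n$, where $\rho=2\varphi(z)/(K\varphi(0))$. Treating the upper bound in the same way, we obtain
$$|I^{[K]}_\alpha(x)|\le(1-\rho)|I^\delta_\alpha(x)|+\rho\,|I^f_\alpha(x)|+o(1/n).$$
Thus $\limsup e_n(I^{[K]})\le(1+\rho)/2=1/2+\exp(-z^2/2)/K$, which completes (d). ∎
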